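\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Jump inequalities for the $L^1$ ergodic theorem\\ in nonpositively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Barycenters allow one to state Birkhoff's theorem for functions whose values cannot be added. Following laws of large numbers by A.~Es-Sahib and H.~Heinich \cite{EH} and K.-T.~Sturm \cite{sturm}, T.~Austin \cite{austin} proved a pointwise ergodic theorem for $L^2$ functions with values in a CAT(0) space, and A.~Navas \cite{navas} obtained an $L^1$ theorem for separable Busemann spaces. Both results hold along tempered F\o lner sequences of amenable groups. Later work deals with other contracting barycenter maps \cite{HL}, with the spaces that carry them \cite{basso}, and with inductive means \cite{AGS}. These ergodic theorems assert convergence, but they do not bound the oscillation that may precede it.

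For real-valued functions much more is known. There is no universal rate of convergence, but there is a universal bound for the number of jumps of a given size, by work of J.~Bourgain \cite{bourgain} and of R.~Jones, R.~Kaufman, J.~Rosenblatt and M.~Wierdl \cite{JKRW}. Estimates of this kind were extended to Banach spaces of finite martingale cotype by G.~Hong and T.~Ma \cite{HM}, and to suitable F\o lner subsequences in amenable groups by L.~Cadilhac and S.~Wang \cite{CW}; see also \cite{AR,gabor,warren}. All of them concern linear averages. In this work we prove such bounds for barycenters, with constants that depend neither on the system nor on the dimension of the target. We also show that the classical jump inequality for Birkhoff averages fails in CAT(0) spaces, by exactly a logarithm.

Let us fix the setting. Throughout, $(X,d)$ is a complete separable Busemann space, that is, a geodesic space in which the distance between two geodesics is a convex function. We say that $X$ has {\em convexity type} $q\geq 2$, with constant $c>0$, if the midpoint $m$ of any $x,x'$ satisfies
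\begin{equation}\label{type}
d(m,y)\leq r-c\,r^{1-q}\,d(x,x')^q \qquad\text{whenever } d(x,y)\leq r,\ d(x',y)\leq r.
\end{equation}
Every CAT(0) space has type $2$, with $c=1/8$, and $L^p$ has type $\max\{p,2\}$ for $1<p<\infty$. We choose a base point $o$ and put $|y|:=d(o,y)$. For $\mu$ in the space $P^1(X)$ of probability measures with $\|\mu\|:=\int|y|\,d\mu(y)<\infty$, we let $bar(\mu)$ be the unique point maximizing
$$z\mapsto L_z(\mu):=\int_X\big(|y|^2-d(z,y)^2\big)\,d\mu(y).$$
This point does not depend on $o$. It is Cartan's barycenter, in the form given by Sturm for measures with only one moment.

Let $G$ be a countable group acting on a probability space $(\Omega,\PP)$ by measure-preserving maps. Let $(F_n)$ be a tempered F\o lner sequence: the $F_n$ are finite, $|gF_n\triangle F_n|/|F_n|\to0$ for each $g$, and $|\bigcup_{k<n}F_k^{-1}F_n|/|F_n|$ is bounded. Given a measurable $\varphi:\Omega\to X$ with $\|\varphi\|_1:=\int|\varphi|\,d\PP<\infty$, set
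$$\mu_n(\omega):=\frac1{|F_n|}\sum_{g\in F_n}\delta_{\varphi(g\omega)},\qquad b_n(\omega):=bar(\mu_n(\omega)).$$
A family of $N$ {\em $\lambda$-jumps} of $(b_n)$ is a list $s_1<t_1\leq s_2<t_2\leq\dots\leq s_N<t_N$ with $d(b_{s_i},b_{t_i})>\lambda$ for all $i$. We denote by $N_\lambda$ the supremum of such $N$. A tempered sequence may alternate between two sets for as long as one wishes, so $N_\lambda$ admits no universal bound. Given a partition of $\mathbb N$ into finite intervals, called {\em blocks}, we therefore let $N^*_\lambda$ be the supremum over the families in which the $s_i$ lie in distinct blocks.

\vspace{0.3cm}

\noindent{\bf Main Theorem.} {\em Every tempered F\o lner sequence $(F_n)$ in a countable group admits a partition of $\mathbb N$ into blocks with the following property. For every $X$ of convexity type $q$, every action, every $\varphi$ as above, and all $\lambda>0$ and $N\geq1$,
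$$\PP\big[N^*_\lambda\geq N\big]\leq\frac{C\,\|\varphi\|_1}{\lambda\,N^{1/q}},$$
where $C$ depends only on $q$, $c$ and $(F_n)$. In particular, $(b_n)$ converges almost everywhere and in $L^1$ to an invariant function.}

\vspace{0.3cm}

For CAT(0) spaces, this has the same form as the real-valued inequality. Along a subsequence having at most one index per block, it bounds the number of all jumps, and thus gives a nonlinear version of the jump estimate of \cite{CW} for countable groups. However, no passage to a subsequence is needed in the statement itself.

For Birkhoff averages we can dispense with blocks. Define the {\em $r$-variation} $V_r$ as the supremum of $\big(\sum_i d(b_{n_i},b_{n_{i+1}})^r\big)^{1/r}$ over all increasing sequences $(n_i)$.

\vspace{0.3cm}

\noindent{\bf Theorem A.} {\em Let $G=\ZZ$ and $F_n=\{0,\dots,n-1\}$, and let $X$ have convexity type $q$. For all $\lambda,\alpha>0$, $N\geq1$ and $r>q$,
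$$\PP\big[N_\lambda\geq N\big]\leq\frac{C\,\|\varphi\|_1}{\lambda}\Big(\frac{\log 2N}{N}\Big)^{1/q},\qquad \PP\big[V_r>\alpha\big]\leq\frac{C_r\,\|\varphi\|_1}{\alpha},$$
where $C$ depends only on $q,c$, and $C_r$ only on $q,c,r$.}

\vspace{0.3cm}

For $X=\RR$ the logarithm is absent \cite{JKRW}, and it is also absent from the Main Theorem. It is natural to expect that it can be removed for all CAT(0) spaces. This is not so.

\vspace{0.3cm}

\noindent{\bf Theorem B.} {\em There is $c_0>0$ such that for every small enough $\lambda>0$ there are a complete separable CAT(0) space $X$, a cyclic permutation of a finite set $\Omega$, and $\varphi:\Omega\to X$ with $|\varphi|\leq2$, for which the barycenters along $F_n=\{0,\dots,n-1\}$ satisfy}
$$\PP\big[N_\lambda\geq c_0\,\lambda^{-2}\log(1/\lambda)\big]\geq\frac1{100}.$$

\vspace{0.1cm}

Hence the first inequality of Theorem A is optimal for $q=2$. Together with Proposition \ref{birkhoff} below, this also shows that, for functions with values in a unit ball of a CAT(0) space, the largest possible expectation of $N_\lambda$ has exact order $\lambda^{-2}\log(1/\lambda)$. We make no claim of optimality for $q>2$.

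The convergence theorem of \cite{navas} allows Banach spaces and Busemann spaces without uniform convexity, as well as nondiscrete groups, and it is stated for the canonical barycenter $bar^\star$ of \cite{EH,navas}. In each of these directions a uniform bound fails. In $\ell^1$, the averages of a periodic enumeration of many basis vectors move by $1$ whenever the time doubles, up to the period. For $G=\RR$, see Remark \ref{real}. Finally, in \S\ref{canonical} we show that $bar^\star$ obeys no such bound even in CAT(0) spaces.

Our general plan, which is to compare averages with a martingale and to separate long jumps from short ones, comes from \cite{bourgain,JKRW}. Counting martingale jumps by stopping times is classical \cite{PX}, and the martingale we use is of the kind introduced by G.-C.~Rota \cite{rota}. The use of a telescoping variance inequality as a substitute for orthogonality appears in the nonlinear martingale theory of Sturm \cite{sturm2} and of M.~Mendel and A.~Naor \cite{MN}. What is missing in a metric space is a difference between an average and a martingale to which a square function could be applied. We work instead with a convex function of the empirical measure.

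\section{The barycenter map and its excess}\label{excess}

We first turn (\ref{type}) into a convexity property of the squared distance.

\begin{lem}\label{convex}
{\em Let $\kappa:=\min\{1/16,c/4\}$. If $m$ is the midpoint of $x\neq x'$, and $a:=d(x,y)$, $a':=d(x',y)$, $D:=d(x,x')$, then}
$$d(m,y)^2\leq\frac{a^2+a'^2}2-\kappa\,D^q\,(a+a')^{2-q}.$$
\end{lem}

\begin{proof}
Assume $a\geq a'$ and put $\bar a:=(a+a')/2$, so that $\bar a^2=(a^2+a'^2)/2-(a-a')^2/4$. If $a-a'\geq D/2$, the claim follows from $d(m,y)\leq\bar a$ and $D\leq a+a'$. Otherwise, let $x''$ be the point of $[y,x]$ at distance $a'$ from $y$. Then $d(x'',x')\geq D/2$, and the midpoint of $x'',x'$ is within $(a-a')/2$ of $m$. By (\ref{type}) with $r=a'\leq\bar a$, we get $d(m,y)\leq\bar a-c\,\bar a^{1-q}(D/2)^q$. Multiply this by $d(m,y)\leq\bar a$.
\end{proof}

Integrating and applying Jensen's inequality to $t\mapsto t^{2-q}$, we obtain for the midpoint $m$ of $z\neq z'$
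\begin{equation}\label{concave}
L_m(\mu)\geq\frac{L_z(\mu)+L_{z'}(\mu)}2+\frac{\kappa\,d(z,z')^q}{(|z|+|z'|+2\|\mu\|)^{q-2}}.
\end{equation}
The triangle inequality gives
\begin{equation}\label{scalar}
\big|\,|y|^2+|z|^2-d(z,y)^2\big|\leq2|z||y|,\qquad\text{hence}\qquad\big|L_z(\mu)+|z|^2\big|\leq2|z|\,\|\mu\|,
\end{equation}
as well as $|L_z(\mu)-L_{z'}(\mu)|\leq d(z,z')(|z|+|z'|+2\|\mu\|)$. Maximizing sequences are therefore bounded and, by (\ref{concave}), Cauchy. So $z\mapsto L_z(\mu)$ has a unique maximizer on $X$, and also on each closed ball about $o$. Since $L_o=0$, these maximizers satisfy $|z|\leq2\|\mu\|$. They are measurable in $\mu$, being limits of almost maximizers chosen in a countable dense set.

From now until the end of \S\ref{Z}, we fix $\alpha,\lambda>0$ and put
$$B:=\{z:|z|\leq2\alpha\},\qquad\eta:=2\kappa\,(\lambda/8)^q(6\alpha)^{2-q}.$$
The letter $C$ denotes constants depending only on $q$, $c$ and $(F_n)$. Thus $\alpha^2/\eta=C(\alpha/\lambda)^q$. Let $\beta(\mu)$ be the maximizer of $L_z(\mu)$ on $B$, let $U(\mu)$ be the maximum, and define the {\em excess} of $z\in B$ by
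$$\ex(\mu,z):=U(\mu)-L_z(\mu)\geq0.$$
Restricting to $B$ is what makes a first moment sufficient.

\begin{lem}\label{props}
{\em The functions $U$ and $\ex(\cdot,z)$ are convex on $P^1(X)$. Moreover, for $z\in B$:

\noindent (i) $0\leq U(\mu)\leq4\alpha\|\mu\|$ and $\ex(\mu,z)\leq8\alpha\|\mu\|+2\alpha|z|$;

\noindent (ii) $|\ex(\mu,z)-\ex(\mu',z)|\leq8\alpha\int|y|\,d|\mu-\mu'|(y)$;

\noindent (iii) if $\|\mu\|\leq\alpha$, then $\beta(\mu)=bar(\mu)$, and $\ex(\mu,z)\leq\eta$ implies $d(bar(\mu),z)\leq\lambda/8$.}
\end{lem}

\begin{proof}
Convexity holds because each $L_z$ is affine in $\mu$. Items (i) and (ii) follow from (\ref{scalar}). If $\|\mu\|\leq\alpha$, then $bar(\mu)\in B$, and (\ref{concave}) with $z'=bar(\mu)$ gives $\ex(\mu,z)\geq2\kappa\,d(z,z')^q(6\alpha)^{2-q}$.
\end{proof}

We next attach a martingale to the action. Put $f:=|\varphi|$. For a finitely supported probability measure $\sigma$ on $G$, write $\mu_\sigma(\omega):=\sum_g\sigma(g)\delta_{\varphi(g\omega)}$. Let $g_1,g_2,\dots$ be finitely valued random elements of $G$, independent of each other and of $\omega$. We keep the letter $\PP$ for the enlarged probability space. Let $\sigma_k$ be the law of $g_1\cdots g_k$, and set
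$$\omega_k:=(g_1\cdots g_k)^{-1}\omega,\qquad\nu_k:=\mu_{\sigma_k}(\omega_k)\qquad(k\geq0).$$
Let $\mathcal F_k$ be generated by $\omega_k,g_{k+1},g_{k+2},\dots$. These $\sigma$-algebras decrease. As the action preserves $\PP$, the point $\omega_k$ has law $\PP$ and is independent of the sequence $(g_j)$. Hence $\nu_k$ is the conditional law of $\varphi(\omega)$ given $\mathcal F_k$.

We shall use two theorems of E.~Lindenstrauss \cite{lind}. For $u\in L^1(\PP)$, the averages $A_nu(\omega):=|F_n|^{-1}\sum_{g\in F_n}u(g\omega)$ converge almost everywhere and in $L^1$ to an invariant function, and
\begin{equation}\label{max}
\PP\big[\sup\nolimits_nA_n|u|>t\big]\leq C_0\|u\|_1/t,
\end{equation}
with $C_0$ depending only on $(F_n)$. By (\ref{max}) and Doob's inequality, the event
\begin{equation}\label{event}
\mathcal A:=\big\{\|\mu_n\|\leq\alpha\text{ and }\|\nu_k\|\leq\alpha\text{ for all }n,k\big\}\quad\text{satisfies}\quad\PP(\mathcal A^c)\leq C\|\varphi\|_1/\alpha.
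\end{equation}
It does not depend on $\lambda$.

\begin{lem}\label{mart}
{\em The number $N'$ of $\lambda/4$-jumps of the sequence $(\beta(\nu_k))_{k\geq0}$ satisfies $\EE[N'\mathbf 1_{\mathcal A}]\leq4\alpha\|\varphi\|_1/\eta$.}
\end{lem}

\begin{proof}
It suffices to count the jumps with indices at most a given $K$. Put $\tau_0:=K$. Let $\tau_{j+1}$ be the largest $k<\tau_j$ with $\ex(\nu_k,\beta(\nu_{\tau_j}))>\eta$, and call it a {\em stop}. If there is no such $k$, put $\tau_{j+1}:=0$. These are stopping times for the filtration $\mathcal F_K\subset\dots\subset\mathcal F_0$. Optional stopping gives $\EE L_{\beta(\nu_{\tau_j})}(\nu_{\tau_{j+1}})=\EE U(\nu_{\tau_j})$, that is,
$$\EE\,\ex\big(\nu_{\tau_{j+1}},\beta(\nu_{\tau_j})\big)=\EE U(\nu_{\tau_{j+1}})-\EE U(\nu_{\tau_j}).$$
Summing over $j$, the expected number of stops is at most $\EE U(\nu_0)/\eta\leq4\alpha\|\varphi\|_1/\eta$. If $[s,t)$ contains no stop then, on $\mathcal A$, both $\beta(\nu_s)$ and $\beta(\nu_t)$ are within $\lambda/8$ of the same $\beta(\nu_{\tau_j})$, by Lemma \ref{props}(iii). So each jump requires a stop of its own.
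\end{proof}

\section{The $L^1$ jump inequality}\label{amenable}

Let $\pi_n$ be the uniform measure on $F_n$. We define $1=n_1<n_2<\cdots$ inductively. Given $n_k$, let $S_k$ be the set of products of at most $k+1$ elements of $\bigcup_{n\leq n_k}F_n$, and put $\Lambda_k:=2^k|S_k|$. By the F\o lner property we can choose $n_{k+1}$ so that
\begin{equation}\label{inv}
\|\sigma*\pi_n-\pi_n\|_1\leq\Lambda_k^{-2}\quad\text{for all }n\geq n_{k+1}\text{ and all probability measures }\sigma\text{ on }S_k.
\end{equation}
The blocks are the intervals $I_k:=[n_k,n_{k+1})$. In the construction of \S\ref{excess}, we give $g_k$ the law $\pi_{n_k}$. Put $z_k:=\beta(\nu_{k+2})$, and call $I_k$ {\em bad} if $\ex(\mu_n(\omega),z_k)>\eta$ for some $n\in I_k$.

\begin{prop}\label{bad}
{\em The expected number of bad blocks is at most $C\alpha\|\varphi\|_1/\eta$.}
\end{prop}

Let us first deduce the Main Theorem. Work on $\mathcal A$, and take a family of $\lambda$-jumps starting in distinct blocks. A block contains at most one $s_i$ and at most two $t_i$, so it contains endpoints of at most three jumps. If $s_i\in I_k$ and $t_i\in I_l$ with neither block bad, then $d(z_k,z_l)>3\lambda/4$ by Lemma \ref{props}(iii). Thus $N^*_\lambda$ is at most $N'$ plus three times the number of bad blocks. By Lemma \ref{mart}, Proposition \ref{bad} and (\ref{event}),
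$$\PP[N^*_\lambda\geq N]\leq\frac{C\|\varphi\|_1}\alpha\Big(1+\frac{(\alpha/\lambda)^q}N\Big).$$
The choice $\alpha=\lambda N^{1/q}$ gives the inequality.

Since blocks are finite, a sequence that is not Cauchy has $N^*_\lambda=\infty$ for some rational $\lambda>0$. So $(b_n)$ converges almost everywhere. It converges in $L^1$ because the functions $|b_n|\leq2A_nf$ are uniformly integrable. Finally, apply Lindenstrauss' theorem to $f$ and to $L_z(\delta_\varphi)$ for $z$ in a countable dense set. It shows that almost surely $z\mapsto L_z(\mu_n(\omega))$ converges pointwise to a function that depends invariantly on $\omega$. This function inherits the strict concavity (\ref{concave}), and the local Lipschitz bounds in $z$ show that $\lim b_n$ maximizes it. Hence $\lim b_n$ is invariant.

\vspace{0.3cm}

The proof of Proposition \ref{bad} uses two lemmas. The first says that, within $I_k$, we may smooth $\pi_n$ by $\sigma_{k-1}$. For $n\in I_k$, put $\rho_n:=|\sigma_{k-1}*\pi_n-\pi_n|$.

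\begin{lem}\label{boundary}
{\em For every $t>0$,}
$$\sum_{k\geq1}\PP\Big[\max_{n\in I_k}\sum_g\rho_n(g)f(g\omega)>t\Big]\leq\frac{C\|\varphi\|_1}t.$$
\end{lem}

\begin{proof}
The term $k=1$ vanishes. For $k\geq2$ and $n\in I_k$, the function $\rho_n$ is supported in $S_{k+1}$, and its sum is at most $1/(2\Lambda_{k-1})$ by (\ref{inv}). So the values of $f$ not exceeding $t\Lambda_{k-1}$ contribute at most $t/2$.

The probability that $f(g\omega)>t\Lambda_{k+1}$ for some $g\in S_{k+1}$ is at most $\Lambda_{k+1}\PP[f>t\Lambda_{k+1}]$. Since $\Lambda_{k+1}\geq2\Lambda_k$, these numbers have sum at most $2\|\varphi\|_1/t$.

It remains to treat $f_k:=f\,\mathbf 1_{\{t\Lambda_{k-1}<f\leq t\Lambda_{k+1}\}}$. Its contribution is at most $A_n(f_k+\tilde f_k)$, where $\tilde f_k(\omega):=\sum_g\sigma_{k-1}(g)f_k(g\omega)$. By (\ref{max}), this exceeds $t/2$ for some $n$ with probability at most $4C_0\|f_k\|_1/t$. We conclude because $\sum_kf_k\leq2f$.
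\end{proof}

The second lemma is a weighted form of (\ref{max}) on the group itself.

\begin{lem}\label{weighted}
{\em Let $\sigma$ be a finitely supported probability measure on $G$, let $\psi:G\to[0,\infty)$, and put $H:=\bigcup_{n\in I_k}F_n$. Then for $t>0$,}
$$\sigma\Big\{g:\max_{n\in I_k}\frac1{|F_n|}\sum_{h\in F_n}\psi(hg)>t\Big\}\leq\frac{C_0}t\sum_{x\in G}\psi(x)\max_{h\in H}\,(\delta_h*\sigma)(x).$$
\end{lem}

\begin{proof}
Call $E(\psi)$ the set on the left. We claim that $|E(\psi)|\leq C_0\|\psi\|_1/t$ if $\psi$ has finite support. Let $\xi\subset G$ contain each element independently with probability $p$, and let $G$ act on $\xi$ by left translations. If $\xi$ meets $E(\psi)$, then $u(\xi):=\sum_{x\in\xi}\psi(x)$ satisfies $\sup_nA_nu(\xi)>t$. By (\ref{max}), $1-(1-p)^{|E(\psi)|}\leq C_0\,p\,\|\psi\|_1/t$. Letting $p\to0$ proves the claim.

Now let $\psi$ be arbitrary. For $r>0$, the set $E(\psi)\cap\{\sigma>r\}$ is contained in $E(\psi\mathbf 1_{H\cdot\{\sigma>r\}})$, and $H\cdot\{\sigma>r\}=\{\max_{h\in H}\delta_h*\sigma>r\}$. Apply the claim and integrate over $r$.
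\end{proof}

\noindent{\em Proof of Proposition \ref{bad}.} Fix $k$ and consider the $\mathcal F_{k+2}$-measurable function on $G$ given by
$$\psi(x):=\ex\big(\mu_{\sigma_{k-1}}(x\omega_{k+2}),z_k\big).$$
We have $\omega=g\omega_{k+2}$, where $g:=g_1\cdots g_{k+2}$ has law $\sigma_{k+2}$ and is independent of $\mathcal F_{k+2}$. Moreover, $\mu_{\sigma_{k-1}*\pi_n}(\omega)$ is the mean of $\mu_{\sigma_{k-1}}(h\omega)$ over $h\in F_n$. By convexity and Lemma \ref{props}(ii), for $n\in I_k$,
\begin{equation}\label{split}
\ex(\mu_n(\omega),z_k)\leq\frac1{|F_n|}\sum_{h\in F_n}\psi(hg)+8\alpha\sum_{x}\rho_n(x)f(x\omega).
\end{equation}
By Lemma \ref{boundary}, the expected number of blocks in which the last term exceeds $\eta/2$ for some $n$ is at most $C\alpha\|\varphi\|_1/\eta$.

For the first term we apply Lemma \ref{weighted} conditionally on $\mathcal F_{k+2}$. Let $\tau$ be the law of $g_kg_{k+1}g_{k+2}$. Since $\omega_{k-1}=g_kg_{k+1}g_{k+2}\,\omega_{k+2}$, we have
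$$\EE\sum_x\tau(x)\psi(x)=\EE\,\ex\big(\nu_{k-1},\beta(\nu_{k+2})\big)=\EE U(\nu_{k-1})-\EE U(\nu_{k+2}).$$
For $h\in H\subset S_{k+1}$, both $\delta_h*\sigma_{k+2}$ and $\tau$ have the form $\sigma*\pi_{n_{k+2}}$ with $\sigma$ supported in $S_{k+1}$. Hence (\ref{inv}) gives
$$\sum_{h\in H}\|\delta_h*\sigma_{k+2}-\tau\|_1\leq2|S_{k+1}|\,\Lambda_{k+1}^{-2}\leq2^{-k}.$$
Also, $\EE\psi(x)\leq12\alpha\|\varphi\|_1$ for every $x$, by Lemma \ref{props}(i) and $|z_k|\leq2\|\nu_{k+2}\|$. Therefore, the probability that the first term of (\ref{split}) exceeds $\eta/2$ for some $n\in I_k$ is at most
$$\frac{2C_0}\eta\Big(\EE U(\nu_{k-1})-\EE U(\nu_{k+2})+12\cdot2^{-k}\alpha\|\varphi\|_1\Big).$$
The sum over $k$ telescopes, and $0\leq\EE U(\nu_j)\leq4\alpha\|\varphi\|_1$ for all $j$. $\hfill\square$

\begin{rem}\label{real}
The Main Theorem fails for $G=X=\RR$. Let $F_n:=[0,4^n]\setminus(\ZZ+J_n)$, where $J_n$ runs through $[j/m,(j+2)/m]$, $0\leq j<m$, successively for $m=6,7,\dots$. This is a tempered F\o lner sequence. Let $\RR$ act on $\RR/\ZZ$ and take $\varphi:=\delta^{-1}\mathbf 1_{[0,\delta]}$. For every $\omega$ and every $m\leq1/\delta$, one of the averages corresponding to $m$ is $0$ and another exceeds $1$. Whatever the blocks, $N_1^*\to\infty$ everywhere as $\delta\to0$, although $\|\varphi\|_1=1$.
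\end{rem}

\section{Birkhoff averages}\label{Z}

Here $G=\ZZ$ is generated by $T$, and $F_n=[0,n)$. All intervals are intervals of integers. In the construction of \S\ref{excess}, we take $g_k$ uniform on $\{0,2^{k-1}\}$. With $\theta_k:=g_1+\dots+g_k$, the measure $\nu_k$ is then the empirical measure of $x\mapsto\varphi(T^x\omega)$ on $Q_k:=[-\theta_k,2^k-\theta_k)$.

\begin{prop}\label{birkhoff}
{\em If $\lambda\leq4\alpha$, then}
$$\EE[N_\lambda\mathbf 1_{\mathcal A}]\leq C\Big(\frac\alpha\lambda\Big)^q\log\Big(\frac{8\alpha}\lambda\Big)\frac{\|\varphi\|_1}\alpha.$$
\end{prop}

Theorem A follows. For its first inequality, take $\alpha=\lambda(N/\log2N)^{1/q}$ and use (\ref{event}). For the second, notice that on $\mathcal A$ all the $b_n$ lie in $B$, so that $V_r^r\leq\sum_{j\geq0}(2\lambda_j)^rN_{\lambda_j}$ with $\lambda_j:=2^{1-j}\alpha$. Hence
$$\EE[V_r^r\mathbf 1_{\mathcal A}]\leq C\,4^r\alpha^{r-1}\|\varphi\|_1\sum_{j\geq0}(j+1)2^{-j(r-q)},$$
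and we conclude by Markov's inequality and (\ref{event}).

\vspace{0.3cm}

To prove the proposition, write $\mu_I$ for the empirical measure on a finite set $I\subset\ZZ$. Put $W(I):=|I|\,U(\mu_I)$, with $W(\emptyset):=0$, and $M(I):=\sum_{x\in I}f(T^x\omega)$. By Lemma \ref{props}, $W$ is subadditive under disjoint unions and $0\leq W\leq4\alpha M$. For $I\subset J$, evaluating $L_z$ at $z=\beta(\mu_J)$ gives
\begin{equation}\label{defect}
|I|\,\ex\big(\mu_I,\beta(\mu_J)\big)\leq W(I)+W(J\setminus I)-W(J).
\end{equation}
The expectation $w(n)$ of $W$ on an interval of length $n$ does not depend on the interval, and $w$ is subadditive. So $u_k:=2^{-k}w(2^k)$ is nonincreasing, and $u_0\leq4\alpha\|\varphi\|_1$.

\begin{lem}\label{long}
{\em The expected number of $k\geq0$ for which $\mathcal A$ holds and $d(b_{2^k},\beta(\nu_k))>\lambda/4$ is at most $6u_0/\eta$.}
\end{lem}

\begin{proof}
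The interval $J:=[-\theta_k,2^{k+1}-\theta_k)$ contains $Q_k$ and $[0,2^k)$. Put $z:=\beta(\mu_J)$ and $a_k:=2^{-k}\EE[w(\theta_k)+w(2^k-\theta_k)]$. By (\ref{defect}),
$$\EE\,\ex(\nu_k,z)\leq2(u_k-u_{k+1}),\qquad\EE\,\ex(\mu_{2^k},z)\leq u_k+a_k-2u_{k+1}.$$
Since $\theta_{k+1}$ is $\theta_k$ or $\theta_k+2^k$, subadditivity of $w$ gives $2a_{k+1}\leq u_k+a_k$. The second bound is therefore at most $2(a_k-a_{k+1})+2(u_k-u_{k+1})$. As $a_0=u_0$, the two expectations add up to at most $6u_0$ when summed over $k$. For each $k$ counted in the statement, one of the two excesses is larger than $\eta$, by Lemma \ref{props}(iii).
\end{proof}

\begin{lem}\label{short}
{\em Let $Y_k$ be the number of $\lambda/8$-jumps of $(b_n)$ with $2^k\leq n\leq2^{k+1}$, and let $m$ be the least positive integer with $2^m\geq16\alpha^2/\eta$. Then $\sum_k\EE[Y_k\mathbf 1_{\mathcal A}]\leq32(m+1)\alpha\|\varphi\|_1/\eta$.}
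\end{lem}

\begin{proof}
Work on $\mathcal A$. Let $2^k=r_0<\dots<r_p=2^{k+1}$ consist of $2^k$, $2^{k+1}$ and the endpoints of $Y_k$ jumps. Each jump is a pair $(r_j,r_{j+1})$, and for it $\ex(\mu_{r_j},b_{r_{j+1}})>\eta$. Summing (\ref{defect}) over the pairs $[0,r_j)\subset[0,r_{j+1})$ yields
$$2^k\eta\,Y_k\leq W([0,2^k))+\sum_jW([r_j,r_{j+1}))-W([0,2^{k+1})).$$
Divide $[0,2^{k+1})$ into cells of length $2^{k'}$, where $k':=\max\{k-m,0\}$. The points $r_j$ cut at most $2Y_k$ cells, and they cut none if $k'=0$. Introduce the subadditive function $W'(I):=(M(I)-\alpha|I|)^+$. The values of $W$ on the pieces of a cut cell $I$ add up to at most
$$4\alpha M(I)\leq4\alpha^22^{k-m}+4\alpha W'(I).$$
Moreover, $W'([0,2^{k+1}))=0$ on $\mathcal A$. Put $\widetilde W:=W+4\alpha W'$. Using subadditivity of $W$ and $8\alpha^22^{k-m}\leq2^{k-1}\eta$, we obtain
$$2^{k-1}\eta\,Y_k\mathbf 1_{\mathcal A}\leq\sum_{\text{cells }I}\widetilde W(I)-\widetilde W([0,2^{k+1})).$$
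This also holds off $\mathcal A$, as the right side is nonnegative. The numbers $\tilde u_j:=2^{-j}\EE\widetilde W([0,2^j))$ are nonnegative and nonincreasing, and $\tilde u_0\leq8\alpha\|\varphi\|_1$. Taking expectations gives $\eta\,\EE[Y_k\mathbf 1_{\mathcal A}]\leq4(\tilde u_{k'}-\tilde u_{k+1})$. In the sum over $k$, each difference $\tilde u_j-\tilde u_{j+1}$ occurs at most $m+1$ times.
\end{proof}

\noindent{\em Proof of Proposition \ref{birkhoff}.} Work on $\mathcal A$, and consider a $\lambda$-jump $(s,t)$ with $2^k\leq s<2^{k+1}$ and $2^l<t\leq2^{l+1}$. If $l=k$, it is counted by $Y_k$. Otherwise, either $(s,2^{k+1})$ or $(2^l,t)$ is a $\lambda/8$-jump, or $d(b_{2^{k+1}},b_{2^l})>3\lambda/4$. In the last case, either $k+1$ or $l$ is counted in Lemma \ref{long}, or $(k+1,l)$ is a $\lambda/4$-jump of $(\beta(\nu_j))$. Each index of Lemma \ref{long} arises from at most two jumps of a family. Adding the bounds of Lemmas \ref{mart}, \ref{long} and \ref{short}, and using $m+1\leq C\log(8\alpha/\lambda)$, completes the proof. $\hfill\square$

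\section{The logarithm cannot be removed}\label{lower}

The example for Theorem B is built in layers. Each layer is a simplex with $n$ vertices and size comparable to a small number $h$, with $n$ comparable to $\log(1/h)$. The barycenter will jump about $1/h$ times among its vertices. Adding a layer increases the radius only by the distance from the center to a facet, which is about $h/n$. There is thus room for about $n/h$ layers.

Fix $K\geq1$, and put
$$n:=2K,\qquad M:=8^{2K+3},\qquad h:=\frac1{288\,nM}.$$
We use an alphabet of $n$ letters. Given a probability vector $p$ on it, we say that $v$ is {\em rare} for $p$ if $p_v\geq3h$ and $p_u\geq p_v+3h$ for all $u\neq v$.

\subsection*{One layer}

Let $X$ be a complete CAT(0) space. Let $\mu$ be a finitely supported probability measure with barycenter $o$, carried by the sphere of radius $\rho\geq1$ about $o$. In Euclidean $\RR^n$, consider the hyperplane $H:=\{z:\sum_vz_v=h\}$, its point $o':=(h/n,\dots,h/n)$, and the half-spaces $D_v:=\{z\in H:z_v\leq0\}$. For $z\in H$, the distance to $D_v$ is $\kappa_nz_v^+$, where $\kappa_n:=\sqrt{n/(n-1)}$. Let $c_v$ be the projection of $o'$ to $D_v$. It lies in the simplex with vertices $he_u$, at distance $\delta:=\kappa_nh/n$ from $o'$.

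For each $v$, glue the $\ell^2$-product $D_v\times X$ to $H$ by identifying $D_v\times\{o\}$ with $D_v$. By Reshetnyak's gluing theorem \cite[Theorem II.11.1]{BH}, the result is a complete CAT(0) space $X'$ in which all the pieces are convex. Let $\mu^v$ be the image of $\mu$ under $y\mapsto(c_v,y)$.

\begin{lem}\label{layer}
{\em Each $\mu^v$ is carried by the sphere of radius $\rho+\delta$ about $o'$. The barycenter of $\sum_up_u\mu^u$ is $o'$ if $p$ is uniform, and it is $he_v$ if $v$ is rare for $p$.}
\end{lem}

\begin{proof}
For $z\in H$ and $d(y,o)=\rho$, the distance from $z$ to $(c_u,y)$ is the minimum of $\|z-w\|_2+(\|w-c_u\|_2^2+\rho^2)^{1/2}$ over $w\in D_u$. If $z\in D_u$, the minimum is attained at $w=z$. Otherwise it is attained on $\partial D_u$, and is computed by unfolding along $\partial D_u$. In both cases,
\begin{equation}\label{dist}
d\big(z,(c_u,y)\big)^2=\|z-c_u\|_2^2+2\rho\kappa_nz_u^++\rho^2.
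\end{equation}
Taking $z=o'$ gives the first claim.

Replacing $(w,x)\in D_u\times X$ by $(w,o)$ does not increase the distance to any point of another piece, since paths leave $D_u\times X$ through $D_u\times\{o\}$. Nor does it increase the mean squared distance to $\mu^u$, since $bar(\mu)=o$. So the barycenter lies in $H$, where it minimizes the $p$-mean $F(z)$ of (\ref{dist}). For uniform $p$ it is $o'$, by symmetry and uniqueness.

Suppose that $v$ is rare. For $z\in H$, put $\Sigma:=\sum_{u\neq v}|z_u|$, so that $\|z-he_v\|_2\leq2\Sigma$. Since $\sum_uz_u^+=h+\sum_uz_u^-$,
$$\sum_up_uz_u^+\geq p_v\Big(h+\sum_uz_u^-\Big)+3h\sum_{u\neq v}z_u^+\geq p_vh+3h\Sigma.$$
As $\|he_v-c_u\|_2\leq\sqrt2\,h$, we also have $\|z-c_u\|_2^2-\|he_v-c_u\|_2^2\geq-4\sqrt2\,h\Sigma$. Hence $F(z)-F(he_v)\geq(6-4\sqrt2)h\Sigma\geq0$.
\end{proof}

\subsection*{Changing the rare letter}

We now need frequencies for which the rare letter changes often, on $K$ different time scales. Let $\langle s\rangle$ be the distance from $s\in\RR$ to $\ZZ$. Name the letters $(i,\pm)$, $1\leq i\leq K$. Put $P:=8^{K+1}$, $\varepsilon_i:=8^i/M$, and
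$$\Phi_{i,\pm}(s):=8^{-2i}P\langle s/P\rangle+12\cdot8^{-i}\langle s\rangle\pm\varepsilon_i\langle s/\varepsilon_i\rangle.$$
The first two terms will select the pair $(i,\pm)$ at times of order $8^i$, and the third will alternate between its two letters. Since $|\Phi_v'|<3$, the formula
$$p_v(s):=\frac1n+\frac1{12n}\Big(\Phi_v'(s)-\frac1n\sum_u\Phi_u'(s)\Big)$$
defines a probability vector with $p_v\geq1/(2n)$. It is $P$-periodic with uniform mean, it has rational values, and it is constant between consecutive multiples of $1/M$. Let $\bar p(s,t)$ be its mean over $[s,s+t]$.

Call $s$ {\em $i$-good} if $s\in[0,P/4]+P\ZZ$, $\langle s\rangle\geq3/8$, and $1/8\leq\langle s/\varepsilon_i\rangle\leq3/8$. These points form a union of closed intervals with endpoints in $\frac1M\ZZ$, of density $1/32$.

\begin{lem}\label{word}
{\em If $s$ is $i$-good, there are $M/4$ pairs $t_1<t_1'<t_2<t_2'<\cdots$ in $[8^i,2\cdot8^i]$, with $s+t_j$ and $s+t_j'$ in $\frac1M\ZZ$, such that $(i,+)$ is rare for each $\bar p(s,t_j)$ and $(i,-)$ is rare for each $\bar p(s,t_j')$.}
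\end{lem}

\begin{proof}
We may assume $s\in[0,P/4]$. Consider $t=\tau8^i$ with $1\leq\tau\leq2$ and $\langle s+t\rangle\leq1/8$. Then $s+t\leq P/2$, and $a:=12(\langle s\rangle-\langle s+t\rangle)$ lies in $[3,6]$. Over $[s,s+t]$, the first two terms of $\Phi_{l,\pm}$ increase by
$$8^{-i}(\tau r^2-ar),\qquad r:=8^{i-l}.$$
The quantity $\tau r^2-ar$ is at most $-1$ for $l=i$, positive for $l<i$, and at least $-3/4$ for $l>i$. The third term changes by at most $8^{-K-3}/2$. Thus the increments of $\Phi_{i,+}$ and $\Phi_{i,-}$ are smaller than all the others by at least $8^{-i}/4-8^{-K-3}\geq\varepsilon_i/4$.

The increment of $\Phi_{i,+}-\Phi_{i,-}$ is $2\varepsilon_i(\langle(s+t)/\varepsilon_i\rangle-\langle s/\varepsilon_i\rangle)$. It is at most $-\varepsilon_i/4$ if $s+t\in\varepsilon_i\ZZ$, and at least $\varepsilon_i/4$ if $s+t\in\varepsilon_i(\ZZ+\frac12)$. A gap of $\varepsilon_i/4$ between increments gives a gap of at least $\varepsilon_i/(48nt)\geq3h$ between entries of $\bar p(s,t)$. So $(i,+)$ is rare in the first case, and $(i,-)$ in the second.

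Finally, $[s+8^i,s+2\cdot8^i]$ contains $8^i$ intervals $[k-1/8,k+1/8]$ with $k\in\ZZ$, and each of them consists of $1/(4\varepsilon_i)$ periods of length $\varepsilon_i$. This provides $M/4$ pairs.
\end{proof}

\noindent{\em Proof of Theorem B.} Let $R_*:=n/(2h)$. This is an integer, and $R_*\delta\leq1$. For $R=0,\dots,R_*$ we construct a complete separable CAT(0) space $X$ with base point $o$, a periodic sequence $y:\ZZ\to X$, and a periodic integer-valued function $Z$ on $\ZZ$ such that:

\vspace{0.1cm}

\noindent (a) $|y(x)|=1+R\delta$ for all $x$, and the empirical measure $\mu$ of a period of $y$ has barycenter $o$;

\noindent (b) $0\leq Z\leq RKM/4$, and the mean of $Z$ is at least $RKM/200$;

\noindent (c) for every $x$, the barycenters of $y$ on $[x,x+t)$, $t=1,2,\dots$, have at least $Z(x)$ $h$-jumps.

\vspace{0.1cm}

For $R=0$, take $X=\RR$, $y(x)=(-1)^x$ and $Z=0$. Assume the construction done for some $R<R_*$. By periodicity, the jumps in (c) can be taken before a time $t_*$ independent of $x$. Choose a common period $L\geq t_*(RKM+1)$ of $y$ and $Z$, a number $\zeta\leq h/100$ with $1/\zeta\in M\ZZ$, and a common denominator $D$ for the values of $p$.

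For $j\in\ZZ$, divide the integer interval $C_j:=[jDL,(j+1)DL)$ into $D$ runs of length $L$. Label $Dp_v$ of these runs by the letter $v$, where $p$ is evaluated on $(j\zeta,(j+1)\zeta)$, and do this periodically in $j$. If $v(x)$ is the label of the run containing $x$, define
$$y'(x):=(c_{v(x)},y(x))\in X'.$$
The empirical measure of $y'$ on a run labelled $v$ is $\mu^v$. So (a) holds for $R+1$, by Lemma \ref{layer}.

If $[x,x+t_*)$ lies in one run, then on this interval $y'$ is a copy of $y$ in the convex subset $\{c_v\}\times X$, and the $Z(x)$ old jumps persist. This fails for a proportion at most $t_*/L$ of the points $x$. Replacing $Z$ by $0$ at those points lowers its mean by at most $1$.

Now let $x\in C_j$, and suppose that $s:=j\zeta$ is $i$-good. Let $t$ be one of the times of Lemma \ref{word}, let $v$ be the corresponding rare letter, and write $s+t=j'\zeta$. The empirical measure of $y'$ on $[jDL,j'DL)$ is exactly $\sum_u\bar p_u(s,t)\mu^u$, whose barycenter is $he_v$. Starting the interval at $x$ instead removes a proportion at most $\zeta$ of its points. As $y'$ lies in a ball of radius $2$, the measure moves by at most $4\zeta$ in the $1$-Wasserstein metric. In a CAT(0) space, $bar$ is $1$-Lipschitz for this metric \cite[Theorem 6.3]{sturm}, so the barycenter on $[x,j'DL)$ is within $h/25$ of $he_v$. Distinct vertices are $\sqrt2\,h$ apart. We thus obtain $M/4$ new $h$-jumps, all after time $t_*$.

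Different values of $i$ use disjoint ranges of time. So we may add $M/4$ to $Z(x)$ for each $i$ such that $j\zeta$ is $i$-good. This adds at most $KM/4$ pointwise and at least $KM/128$ in mean. As $KM/128-1\geq KM/200$, properties (b) and (c) hold for $R+1$.

For $R=R_*$, let $\Omega$ be the integers modulo a common period of $y$ and $Z$, let $T$ add $1$, and let $\varphi:=y$. By (b), with probability at least $1/100$,
$$N_h\geq Z\geq\frac{R_*KM}{400}=\frac n{460800\,h^2}.$$
Here $\log(1/h)$ is at most an absolute constant times $n$. Increasing $K$ by one divides $h$ by at most $128$. Given a small $\lambda$, we may therefore choose $K$ with $\lambda\leq h\leq128\lambda$, and then $N_\lambda\geq N_h$ gives the theorem. $\hfill\square$

\section{The canonical barycenter}\label{canonical}

We close by explaining why our results are stated for Cartan's barycenter. Recall from \cite[\S1]{navas} that $bar^\star$ is built from symmetric maps $bar_n:X^n\to X$, where $bar_2$ is the midpoint. They take values in the closed convex hull of their arguments, reduce to the arithmetic mean on a geodesic, and satisfy
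\begin{equation}\label{lip}
d\big(bar_n(x_1,\dots,x_n),bar_n(y_1,\dots,y_n)\big)\leq\frac1n\sum_id(x_i,y_i).
\end{equation}
Moreover, $bar_n$ is unchanged if every $x_i$ is simultaneously replaced by the $bar_{n-1}$ of the other points. If $\mu$ is the empirical measure of a tuple $Q$, then $bar^\star(\mu)$ is the limit of $bar_{k|Q|}$ applied to $k$ copies of $Q$.

\begin{prop}\label{star}
{\em Let $F_n=\{0,\dots,n-1\}$. For every partition of $\mathbb N$ into blocks and every $J$, there are a complete separable CAT(0) space, a cyclic permutation of a finite set, and a function with $|\varphi|=1$ such that, with probability at least $9/10$, the sequence $bar^\star(\mu_n)$ has $J-1$ jumps larger than $10^{-13}$ starting in distinct blocks.}
\end{prop}

\begin{proof}
Take a finite graph with vertex set $V$, and add an isolated vertex $w$. Let $X$ be the set of vectors in $[0,\infty)^{V\cup\{w\}}$ whose support is a clique, with the path metric and $o=0$. It is the cone over an all-right spherical flag complex, hence CAT(0) \cite[II.3.14 and II.5.18]{BH}. The function $g(z):=d(z,e_w)-1$ is $1$-Lipschitz.

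Let $p:=10^{-6}$. Consider an empirical measure $\mu=(1-p)\delta_{e_w}+p\nu$, with $\nu$ carried by $\{e_v:v\in V\}$. Let $\theta(\nu)$ be the mean distance from $o$ to the midpoint of two independent $\nu$-samples. This distance is $1$, $1/\sqrt2$ or $0$ according as the vertices are equal, adjacent, or neither. We claim that
\begin{equation}\label{expansion}
\big|g(bar^\star(\mu))+(1-p)^2-p^2\theta(\nu)\big|\leq32\,p^{5/2}.
\end{equation}
Let $Y_i$ be independent $\mu$-samples, and put $m_n:=\EE g(bar_n(Y_1,\dots,Y_n))$. Then $m_2=-(1-p)^2+p^2\theta(\nu)$. By (\ref{lip}), symmetry and the law of large numbers, $m_n\to g(bar^\star(\mu))$ along the multiples of a common denominator of the masses of $\mu$.

Let $n\geq3$, and suppose that at most $(n+1)/2$ of $Y_1,\dots,Y_n$ differ from $e_w$. Omitting one of those gives a $bar_{n-1}$ within distance $1$ of $e_w$, by (\ref{lip}), and hence on $[e_w,o]$. Omitting a copy of $e_w$ always gives the same point. So all $n$ values of $bar_{n-1}$ lie on one geodesic issuing from $e_w$, and $g(bar_n)$ is the mean of their images under $g$. The complementary event has probability at most $2^np^{n/2+1}$, and $|g|\leq1$ on the unit ball. Hence $|m_n-m_{n-1}|\leq2^{n+1}p^{n/2+1}$, and summing proves (\ref{expansion}).

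Choose integers $k_1,\dots,k_J$ with $\sum_j1/k_j\leq1/10$. Let $V$ be the integers modulo $k_1^2\cdots k_J^2$, written with digits in bases $k_1^2,\dots,k_J^2$, the first digit being the least significant. Join two vertices if the most significant digit in which they differ has even index. On the integers modulo $10^6|V|$, put $\varphi(x):=e_{x/10^6}$ if $10^6$ divides $x$, and $\varphi(x):=e_w$ otherwise.

At time $t_j:=10^6k_1^2\cdots k_{j-1}^2k_j$, the empirical measure has the above form, with $\nu$ uniform on $t_j/10^6$ consecutive elements of $V$. Except for a proportion $1/k_j$ of the starting points, these elements share all digits of index larger than $j$. Two independent $\nu$-samples have the same $j$th digit with probability at most $1/k_j$. So with probability at least $9/10$, we have $\theta(\nu)\geq0.9/\sqrt2$ for all even $j$ and $\theta(\nu)\leq0.1$ for all odd $j$. By (\ref{expansion}), the canonical barycenters at times $t_j$ and $t_{j+1}$ are then more than $p^2/3$ apart. If the $k_j$ grow fast enough, the $t_j$ lie in distinct blocks.
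\end{proof}

\end{document}
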